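\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of the stability of FitzHugh-Nagumo pulses
on cylindrical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Talidou, Burchard and Sigal showed that the fast pulse of the
FitzHugh-Nagumo equations is stable on the surface of a thin cylinder,
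and that solutions remain near the family of pulses when the cylinder
is slightly warped.

We prove both theorems by a single short argument, built on one energy
inequality and starting from the same one-dimensional eigenvalue result.
The constants are uniform in the radius, and the decay rate on the
warped cylinder is the same as on the standard one.
\end{abstract}

\section{Introduction}

The FitzHugh-Nagumo system (\cite{FH,NAY}) on a surface $\cS$, which
represents the membrane of a nerve axon, reads
\begin{equation}\label{eq:FHN}
\begin{split}
\p_t u_1&=\Delta_{\cS}u_1+f(u_1)-u_2\,,\\
\p_t u_2&=\eps(u_1-\gamma u_2)\,.
\end{split}
\end{equation}
Here $\Delta_\cS$ is the Laplace-Beltrami operator,
$f(y)=-y(y-\alpha)(y-1)$ with $0<\alpha<\frac12$, and $\eps,\gamma$
are small positive numbers.

In the classical model, where $\cS$ is replaced by the real line, there
is a traveling wave $\Phi(x-ct)$, $c>0$, known as the \textbf{fast pulse}
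(Hastings~\cite{Ha}, Carpenter~\cite{Ca}). Its stability was reduced to
an eigenvalue problem by Evans in a series of papers beginning
with~\cite{Ev}, and that problem was solved by Jones~\cite{Jo} and
Yanagida~\cite{Ya}. Several other routes from spectral to linear or
nonlinear stability on the line are now available (Ghazaryan, Latushkin
and Schecter~\cite{GLS}, Rottmann-Matthes~\cite{RM}, Arioli and
Koch~\cite{AK}, Eichinger, Gnann and Kuehn~\cite{EGK}; see
also~\cite{KP}). Planar pulses in higher dimensions were treated by
Tsujikawa, Nagai, Mimura, Kobayashi and Ikeda~\cite{TNMKI}.

Talidou, Burchard and Sigal~\cite{TBS} studied Eq.~\eqref{eq:FHN} on
cylinders of constant and of slowly varying radius. The purpose of this
paper is to give a simpler proof of their two theorems.

\subsection{Main results}

For a positive $C^2$ function $\rho$ on $\R$, let $\cS_\rho$ be the
surface parametrized by $(x,\rho(x)\cos\theta,\rho(x)\sin\theta)$. We
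regard functions on $\cS_\rho$ as functions of
$(x,\theta)\in\R\times S^1$. The Laplace-Beltrami operator is
\begin{equation}\label{eq:Delta}
\Delta_\rho=\frac1{\rho m}\,\p_x\Bigl(\frac{\rho}{m}\,\p_x\Bigr)
+\rho^{-2}\p_\theta^2\,,\qquad m:=\sqrt{1+\rho'^2}\,.
\end{equation}
The \textbf{standard} cylinder has $\rho\equiv R$ and
$\Delta_R=\p_x^2+R^{-2}\p_\theta^2$. The deviation of a \textbf{warped}
cylinder from it is measured by
$$
\delta:=R^{-1}\|\rho-R\|_{C^2}\,.
$$

For scalar functions, $\|\cdot\|$ is the norm of
$L^2(dx\,d\theta/2\pi)$. For pairs we set
$\|u\|^2:=\|u_1\|^2+\eps^{-1}\|u_2\|^2$, with inner product
$\langle\cdot,\cdot\rangle$. Solutions take values in the space $H^{2,1}$
defined by the norm
$$
\|u\|_{2,1}:=\|u\|+\|(\Delta_Ru_1,\p_xu_2)\|\,.
$$
Write $u_h(x,\theta):=u(x-h,\theta)$ for translates, let
$\cM:=\{\Phi_h\mid h\in\R\}$, and let $\dist$ be the distance in $H^{2,1}$.

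Throughout, $\alpha,\gamma,\eps$ are fixed such that the fast pulse
$\Phi=(\phi_1,\phi_2)$ exists, with $\eps$ small enough for the theorem
of Jones and Yanagida (Theorem~\ref{thm:JY} below). With $\beta>0$ the
constant in that theorem, put
$$
\mu:=\min\{\alpha,\eps\gamma\}\,,\qquad
\sigma_*:=\min\{\alpha,\beta,\eps\gamma\}\,.
$$

\begin{theorem}[Standard cylinder]\label{thm:standard}
For each $\xi\in(0,\sigma_*)$ there are $\eta,C>0$ such that the
following holds for all $0<R\le1$. If $\|u_0-\Phi\|_{2,1}<\eta$, then
Eq.~\eqref{eq:FHN} on $\cS_R$ has a unique global mild solution with
$u(0)=u_0$, and
$$
\|u(t)-\Phi_{ct+h_*}\|_{2,1}\le Ce^{-\xi t}\|u_0-\Phi\|_{2,1}
\qquad(t\ge0)
$$
for some $h_*\in\R$ with $|h_*|\le C\|u_0-\Phi\|_{2,1}$.
\end{theorem}

\begin{theorem}[Warped cylinder]\label{thm:warped}
For each $\xi\in(0,\sigma_*)$ there are $\eta,\delta_*,C>0$ such that
the following holds whenever $0<R\le1$ and $\delta\le\delta_*$. If
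$\dist(u_0,\cM)<\eta$, then Eq.~\eqref{eq:FHN} on $\cS_\rho$ has a unique
global mild solution with $u(0)=u_0$, and
$$
\dist(u(t),\cM)\le Ce^{-\xi t}\dist(u_0,\cM)+C\delta\qquad(t\ge0)\,.
$$
\end{theorem}

These are Theorems 1.1 and 1.2 of~\cite{TBS}, where the second is
obtained with a smaller decay rate than the first. The constants depend
only on $\alpha,\gamma,\eps$ and $\xi$.

The norms in~\cite{TBS} use the area element $R\,dx\,d\theta$, and so
equal $\sqrt{2\pi R}$ times ours. This merely rescales $\eta$, the bound
on $h_*$, and the coefficient of $\delta$. We normalize the measure
because $\eta$ could not otherwise be independent of $R$: the rest state
$u=0$ would lie within distance $O(\sqrt R)$ of $\Phi$.

\subsection{Outline of the arguments}

Let $L$ be the linearization about $\Phi$ on the standard cylinder, in
the frame of the pulse. The main point is that the warping, although it
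changes the principal part of the equation, is a \emph{bounded} operator
of norm $O(\delta)$ between two spaces of functions of space and time.
These spaces come from the energy inequality for $L$, applied to the
time derivative of a solution. The warping can therefore be treated
together with the nonlinearity, in one contraction argument. This shows
that on any fixed interval $[0,T]$ a perturbation $v_0$ of the pulse
evolves as
$$
v(t)=e^{tL}v_0+O(\|v_0\|_{2,1}^2+\delta)
$$
(Section~\ref{sec:finite}). The same energy inequality gives a resolvent
bound, from which we deduce that $e^{tL}v_0$ converges exponentially to
a multiple of $\Phi'$ (Section~\ref{sec:linear}). At a large time $T$ we
absorb that multiple into a translation of the pulse and start again
(Section~\ref{sec:nonlinear}). Theorem~\ref{thm:standard} comes from the
case $\delta=0$.

Three substantial parts of the proof in~\cite{TBS} are no longer needed.
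The first is the entrywise analysis of the resolvent, followed by
Pr\"uss' theorem. The second is the nonlinear projection onto $\cM$,
with its modulation equation and bootstrap argument. The third is the
theory of the warped linear operator on $H^{2,1}$: sectoriality,
comparison of resolvents, and contour integrals. As in~\cite{TBS}, the
only input beyond textbook facts is the existence of the pulse and the
location of its eigenvalues on the line.

Several ideas are borrowed. The $\eps$-weighted inner product, the
treatment of the nonzero angular modes, the relative compactness
argument, and the use of time steps of fixed length all appear
in~\cite{TBS}. Deducing decay from resolvent bounds through the $L^2$
theory of the Laplace transform is the method of Kreiss, Kreiss and
Petersson~\cite{KKP} and Rottmann-Matthes~\cite{RM}; for a different
elementary proof of linear decay on the line, see
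\cite[Proposition~2.8]{EGK}. Comparison with the linearized flow goes
back, for nerve equations, to Evans~\cite{Ev}, and our update of the
translation is the ``predicted phase'' of van Winden~\cite{vW}.
Differentiating in time to obtain $H^2$ bounds is a classical device for
parabolic equations \cite[Section~7.1.3]{LCE}.

\subsection{Preliminaries and notation}\label{sec:prelim}

We write $\lesssim$ for inequality up to a constant that may depend on
$\alpha,\gamma,\eps$, on the chosen decay rates, and on the length $T$ of
the time interval, but never on $R\in(0,1]$, $\rho$, or the data.

The scalar Sobolev spaces $H^k$, $-1\le k\le2$, carry the norms
$\|w\|_{H^k}:=\|(1-\Delta_R)^{k/2}w\|$. Each component of
$\nabla:=(\p_x,R^{-1}\p_\theta)$ maps $H^k$ to $H^{k-1}$ with norm at
most one. Since $R\le1$ and
$\sum_{n\in\mathbb Z}\int_\R(1+\kappa^2+n^2)^{-2}d\kappa<\infty$, Fourier
inversion and the Cauchy-Schwarz inequality give
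\begin{equation}\label{eq:sup}
\sup|w|\lesssim\|w\|_{H^2}\,.
\end{equation}
The pulse is smooth and decays exponentially together with its
derivatives. With $\tau:=-\Phi'$, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\|\Phi_h-\Phi\|_{2,1}\lesssim|h|\,,\qquad
\|\Phi_h-\Phi-h\tau\|_{2,1}\lesssim h^2\qquad(h\in\R)\,.
\end{equation}

Let $A_\rho$ be the linearization of Eq.~\eqref{eq:FHN} about $u=0$. As a
bounded perturbation of $\operatorname{diag}(\Delta_\rho,0)$, it
generates a strongly continuous semigroup on $L^2$, and its domain
contains $H^{2,1}$. A \textbf{mild solution} is a continuous
$H^{2,1}$-valued function satisfying
$$
u(t)=e^{tA_\rho}u_0+\int_0^te^{(t-s)A_\rho}
\bigl(f(u_1(s))+\alpha u_1(s),\,0\bigr)\,ds\,.
$$
Mild solutions are unique by Gr\"onwall's inequality in $L^2$, because
$u_1$ is bounded on compact time intervals by Eq.~\eqref{eq:sup}. We will
construct \textbf{strong solutions}, which are continuous in $H^{2,1}$,
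continuously differentiable in $L^2$, and satisfy the differential
equation. By Duhamel's formula they are mild solutions, and $A_\rho$
plays no further role.

\section{Linearized stability on the standard cylinder}\label{sec:linear}

In the coordinate $z=x-ct$, the linearization about $\Phi$ on $\cS_R$ is
$$
L:=\begin{pmatrix}\Delta_R+c\p_z+f'(\phi_1)&-1\\
\eps&c\p_z-\eps\gamma\end{pmatrix}.
$$
Differentiating the equation for $\Phi$ shows that $L\tau=0$. We prove
that all other directions are damped.

\begin{proposition}[Linear convergence]\label{prop:linear}
There is a linear functional $\ell$ on $L^2$, with
$|\ell(w)|\lesssim\|w\|$, such that for each $\sigma\in(0,\sigma_*)$
$$
\|e^{tL}w-\ell(w)\tau\|_{2,1}\lesssim e^{-\sigma t}\|w\|_{2,1}
\qquad(t\ge0,\ w\in H^{2,1})\,.
$$
\end{proposition}

Functions are complex-valued in this section only. Since $L$ has real
coefficients, the proposition implies that $\ell(w)$ is real for
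real~$w$.

Let $L_0$ be the operator on the line obtained by replacing $\Delta_R$
with $\p_z^2$. It does not depend on $R$. We use the following result.

\begin{theorem}[Jones~\cite{Jo}, Yanagida~\cite{Ya}]\label{thm:JY}
If $\eps>0$ is sufficiently small, there is $\beta>0$ such that, on
bounded uniformly continuous functions, every nonzero eigenvalue of
$L_0$ has real part at most $-\beta$. The eigenvalue zero is simple: the
kernel is spanned by $\tau$, and $L_0w=\tau$ has no solution.
\end{theorem}

The same statements hold on $L^2(\R;\bC^2)$, where $L_0$ has domain
$H^2(\R)\times H^1(\R)$. Indeed, if $w$ lies in this domain and solves
$L_0w=\lambda w$ or $L_0w=\tau$, then $w_1,w_1',w_2$ are bounded and
uniformly continuous by Sobolev's embedding, and so are $w_1'',w_2'$ by
the equation.

\subsection{The energy inequality and the resolvent}

The Fourier multiplier $\operatorname{diag}(\Delta_R+c\p_z,\,c\p_z)$
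generates a contraction semigroup on $L^2$. Its graph norm is equivalent
to $\|\cdot\|_{2,1}$, because $c>0$ and
$\|\Delta_Rw_1\|\le\|(\Delta_R+c\p_z)w_1\|\lesssim\|w_1\|_{H^2}$. The
remaining terms of $L$ are bounded uniformly in $R$. Hence $L$ generates
a strongly continuous semigroup, has domain $H^{2,1}$, and satisfies
\begin{equation}\label{eq:graph}
\|w\|_{2,1}\lesssim\|w\|+\|Lw\|\lesssim\|w\|_{2,1}\,.
\end{equation}
The terms $c\p_z$ and the off-diagonal part of $L$ are skew-symmetric
for $\langle\cdot,\cdot\rangle$. Moreover,
$$
V:=f'(\phi_1)+\alpha=2(1+\alpha)\phi_1-3\phi_1^2
\le\tfrac13(1+\alpha)^2<1\,.
$$
This gives the \textbf{energy inequality}
\begin{equation}\label{eq:energy}
\begin{split}
\Re\langle Lw,w\rangle
&=-\|\nabla w_1\|^2-\alpha\|w_1\|^2-\gamma\|w_2\|^2
+\textstyle\int V|w_1|^2\\
&\le-\|\nabla w_1\|^2-\mu\|w\|^2+\|w_1\|^2\,.
\end{split}
\end{equation}
Only the first component can cause growth, so that is the only component
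of the resolvent we need to estimate.

\begin{lemma}[Resolvent estimate]\label{lem:resolvent}
The range $E$ of $L_0$ is closed, and $L^2(\R;\bC^2)=\bC\tau\oplus E$.
The restriction of $L_0$ to $E$ has no spectrum in
$\{\Re\lambda>-\sigma_*\}$. For $\sigma\in(0,\sigma_*)$ and $g\in E$, the
solution $w\in E$ of $(\lambda-L_0)w=g$ satisfies
$$
\|w_1\|\lesssim\frac{\|g\|}{1+|\lambda|}\qquad(\Re\lambda\ge-\sigma)\,.
$$
\end{lemma}

\begin{proof}
Let $\Re\lambda>-\sigma_*$. If $V$ is deleted from $L_0$, the first line
of Eq.~\eqref{eq:energy} shows that the resulting semigroup has norm at
most $e^{-\mu t}$, so $\lambda$ lies in the resolvent set of its
generator. Since $V$ vanishes at infinity, multiplication by $V$ is
compact from $H^2(\R)$ to $L^2(\R)$. Thus $\lambda-L_0$ is Fredholm of
index zero. By Theorem~\ref{thm:JY}, it is invertible for $\lambda\ne0$,
while $E$ is closed, has codimension one, and does not contain $\tau$.
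Both summands of $\bC\tau\oplus E$ are invariant under $L_0$, and the
first is its kernel. So $\lambda-L_0$ is invertible on $E$, also for
$\lambda=0$.

Now let $\Re\lambda\ge-\sigma$. Pairing $(\lambda-L_0)w=g$ with $w$ and
using Eq.~\eqref{eq:energy}, we find
$\|w_1'\|^2+(\mu-\sigma)\|w\|^2\le\|w_1\|^2+\|g\|\,\|w\|$, and therefore
$$
\|w_1'\|+\|w\|\lesssim\|w_1\|+\|g\|\,.
$$
The first row of the equation reads
$$
(\lambda+\sigma-\p_z^2)w_1=g_1+cw_1'+(f'(\phi_1)+\sigma)w_1-w_2\,.
$$
As $\Re(\lambda+\sigma)\ge0$, the symbol of the operator on the left has
modulus at least $|\lambda+\sigma|$. Hence
$|\lambda+\sigma|\,\|w_1\|\lesssim\|w_1\|+\|g\|$, which proves the
estimate for large $|\lambda|$. The remaining $\lambda$ form a compact
subset of the resolvent set, where the resolvent is bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}

Averaging over $\theta$ commutes with $L$. Applying
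Lemma~\ref{lem:resolvent} to the average of $w\in L^2$, we write
$$
w=\ell(w)\tau+g+w^\perp,
$$
where $g\in E$ and $w^\perp$ has average zero. This defines $\ell$. We
have $|\ell(w)|+\|g\|+\|w^\perp\|\lesssim\|w\|$, and $\ell$ vanishes on
the range of $L$. The first summand is fixed by $e^{tL}$.

Scalar functions $y$ with average zero satisfy
$\|\nabla y\|\ge R^{-1}\|y\|\ge\|y\|$. So Eq.~\eqref{eq:energy} gives
$\|e^{tL}w^\perp\|\le e^{-\mu t}\|w^\perp\|$.

For $v(t):=e^{tL_0}g$, integration of Eq.~\eqref{eq:energy} yields
\begin{equation}\label{eq:integrated}
e^{2\sigma t}\|v(t)\|^2\le\|g\|^2
+2\int_0^te^{2\sigma s}\|v_1(s)\|^2\,ds\,,
\end{equation}
first for data in the domain of $L_0$, and then for all data by density.
For large $\Re\lambda$, the Laplace transform $\hat v_1(\lambda)$ is the
first component of $(\lambda-L_0)^{-1}g$. By Lemma~\ref{lem:resolvent}, it
extends holomorphically to $\Re\lambda>-\sigma$, with
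$\|\hat v_1(\lambda)\|\lesssim\|g\|/(1+|\lambda|)$. The Paley-Wiener
theorem \cite[Theorem~1.8.3]{ABHN} states that a holomorphic function on
this half-plane with values in a Hilbert space, whose $L^2$ norms on
vertical lines are bounded, is the Laplace transform of a function in
$L^2(\R_+,e^{2\sigma s}ds)$, with the corresponding bound. By uniqueness
of Laplace transforms,
$$
\int_0^\infty e^{2\sigma s}\|v_1(s)\|^2\,ds
\le\sup_{a>-\sigma}\frac1{2\pi}\int_\R\|\hat v_1(a+ib)\|^2\,db
\lesssim\|g\|^2\,.
$$
So $\|v(t)\|\lesssim e^{-\sigma t}\|g\|$ by Eq.~\eqref{eq:integrated}.
Altogether,
$$
\|e^{tL}w-\ell(w)\tau\|\lesssim e^{-\sigma t}\|w\|\qquad(w\in L^2)\,.
$$
For $w\in H^{2,1}$, apply this also to $Lw$. Since $\ell(Lw)=0$ and
$L(e^{tL}w-\ell(w)\tau)=e^{tL}Lw$, the claim follows from
Eq.~\eqref{eq:graph}. \hfill$\Box$

\section{Near-pulse solutions on a bounded time interval}
\label{sec:finite}

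We use the moving frame on the warped cylinder as well. Let
$(Jw)(x,\theta,t):=w(x-ct,\theta,t)$. Then $u=J(\Phi+v)$ is a strong
solution of Eq.~\eqref{eq:FHN} on $\cS_\rho$ if and only if $v$ is a
strong solution of
\begin{equation}\label{eq:v}
\p_tv=Lv+\bigl(N(v_1)+W(\phi_1+v_1),\,0\bigr)\,,
\end{equation}
where
$$
N(y):=(1+\alpha-3\phi_1)y^2-y^3\,,\qquad
W:=J^{-1}(\Delta_\rho-\Delta_R)J\,.
$$

\begin{proposition}[Linear approximation]\label{prop:finite}
For each $T>0$ there is $\eta_T\in(0,1)$, independent of $R$ and $\rho$,
such that for $\|v_0\|_{2,1}+\delta\le\eta_T$, Eq.~\eqref{eq:v} has a
strong solution on $[0,T]$ with $v(0)=v_0$ and
$$
\|v(t)-e^{tL}v_0\|_{2,1}\lesssim\|v_0\|_{2,1}^2+\delta
\qquad(0\le t\le T)\,.
$$
\end{proposition}

For $k=0,2$, let $Y_k$ be the Banach space of scalar functions
$w\in C([0,T];H^k)$ with $\p_tw\in L^2(0,T;H^{k-1})$, normed by
$$
\|w\|_{Y_k}:=\sup_{0\le t\le T}\|w(t)\|_{H^k}
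+\|\p_tw\|_{L^2(0,T;H^{k-1})}\,.
$$
We seek the solution in the Banach space $Z$ of all
$v\in C([0,T];H^{2,1})$ with $v_1\in Y_2$, normed by
$\|v\|_Z:=\sup_t\|v(t)\|_{2,1}+\|v_1\|_{Y_2}$.

\subsection{Estimates in space and time}

The linear equation gains two derivatives in the scale $Y_k$, and the
warping loses two.

\begin{lemma}[The forced linear equation]\label{lem:forced}
For $v_0\in H^{2,1}$ and $g\in Y_0$, the problem $\p_tv=Lv+(g,0)$,
$v(0)=v_0$, has a unique strong solution on $[0,T]$, and
$$
\|v\|_Z+\sup_t\|\p_tv(t)\|\lesssim\|v_0\|_{2,1}+\|g\|_{Y_0}\,.
$$
\end{lemma}

\begin{proof}
Uniqueness follows from Duhamel's formula. Suppose first that
$Lv_0\in H^{2,1}$ and $g\in C^\infty([0,T];H^2)$. Duhamel's formula gives
a strong solution whenever the initial value lies in the domain of $L$
and the forcing is $C^1$ in time \cite[Section~4.2]{Pa}. This applies to
$v$ and, after differentiating the formula, to $p:=\p_tv$, which solves
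$$
\p_tp=Lp+(\p_tg,0)\,,\qquad p(0)=Lv_0+(g(0),0)\,.
$$
By Eq.~\eqref{eq:energy},
$\langle Lp,p\rangle\le-\|p_1\|_{H^1}^2+2\|p\|^2$. Since also
$2\int p_1\,\p_tg\le\|p_1\|_{H^1}^2+\|\p_tg\|_{H^{-1}}^2$, we obtain
$$
\frac{d}{dt}\|p\|^2+\|p_1\|_{H^1}^2\le4\|p\|^2+\|\p_tg\|_{H^{-1}}^2\,.
$$
Gr\"onwall's inequality gives
$$
\sup_t\|p(t)\|+\|p_1\|_{L^2(0,T;H^1)}
\lesssim\|v_0\|_{2,1}+\|g\|_{Y_0}\,.
$$
The same bound holds in $L^2$ for $v(t)=v_0+\int_0^tp$ and for
$Lv=p-(g,0)$, hence for $\|v(t)\|_{2,1}$ by Eq.~\eqref{eq:graph}.

The data just considered are dense in $H^{2,1}\times Y_0$. For $v_0$,
use $n(n-L)^{-1}v_0$ with $n\to\infty$. For $g$, cut off large spatial
frequencies, which gives an element of $H^1(0,T;H^2)$, and approximate
in that space by functions smooth in time. By the estimate, the
corresponding solutions converge in $Z$ and in $C^1([0,T];L^2)$. Their
limit is the required solution.
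\end{proof}

\begin{lemma}[The warping and the nonlinearity]\label{lem:small}
If $\delta\le\frac12$, then
$$
\|Ww\|_{Y_0}\lesssim\delta\|w\|_{Y_2}\qquad(w\in Y_2)\,.
$$
If $\|w\|_{Y_2},\|\tilde w\|_{Y_2}\le r\le1$, then
$$
\|N(w)-N(\tilde w)\|_{Y_0}\lesssim r\|w-\tilde w\|_{Y_2}\,.
$$
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:Delta},
$$
(\Delta_\rho-\Delta_R)w=\p_x(a_1\p_xw)
+R^{-1}\p_\theta\bigl(a_2R^{-1}\p_\theta w\bigr)+a_3\p_xw\,,
$$
where
$$
a_1=-\frac{\rho'^2}{m^2}\,,\qquad a_2=\frac{R^2}{\rho^2}-1\,,\qquad
a_3=\frac{\rho'}{\rho m^2}+\frac{\rho'\rho''}{m^4}\,.
$$
These coefficients depend only on $x$. Since $|\rho-R|$, $|\rho'|$ and
$|\rho''|$ are at most $R\delta$, and $\rho\ge R/2$, we have
$|a_1|+|a_1'|+|a_2|+|a_3|\lesssim\delta$. Therefore
$\Delta_\rho-\Delta_R$ has norm $\lesssim\delta$ both from $H^2$ to $L^2$
and from $H^1$ to $H^{-1}$. It commutes with $\p_t$, so it maps $Y_2$ to
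$Y_0$ with norm $\lesssim\delta$. Finally, $J^{\pm1}$ is bounded on each
$Y_k$, because translations form a strongly continuous group of
isometries on each Sobolev space and
$\p_tJ^{\pm1}w=J^{\pm1}(\p_tw\mp c\,\p_xw)$. This proves the first claim.

A product of two or three elements of $Y_2$ has $Y_0$-norm bounded by a
constant times the product of their norms. To see this, use the product
rule, estimate the factor that carries $\p_t$ in $L^2$, and estimate the
others by Eq.~\eqref{eq:sup}. Since $\phi_1\in Y_2$, the second claim
follows from
\[
N(w)-N(\tilde w)=\bigl[(1+\alpha-3\phi_1)(w+\tilde w)
-(w^2+w\tilde w+\tilde w^2)\bigr](w-\tilde w)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}

For $v\in Z$, let $\cF(v)$ be the solution from Lemma~\ref{lem:forced}
with initial value $v_0$ and $g=N(v_1)+W(\phi_1+v_1)$. By the two lemmas,
there is $K\ge1$ such that $\|e^{tL}v_0\|_Z\le K\|v_0\|_{2,1}$ and
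\begin{equation}\label{eq:contraction}
\begin{split}
\|\cF(v)-e^{tL}v_0\|_Z&\le K(r^2+\delta)\,,\\
\|\cF(v)-\cF(\tilde v)\|_Z&\le K(r+\delta)\|v-\tilde v\|_Z\,,
\end{split}
\end{equation}
whenever $\|v\|_Z,\|\tilde v\|_Z\le r\le1$ and $\delta\le\frac12$. Set
$r:=2K(\|v_0\|_{2,1}+\delta)$, and take $\eta_T$ so small that
$K(r+\delta)\le\frac12$. On the closed ball of radius $r$ we then have
$\|\cF(v)\|_Z\le\frac r2+Kr^2\le r$, so $\cF$ is a contraction of this
ball. Its fixed point is a strong solution of Eq.~\eqref{eq:v}, and the
first line of Eq.~\eqref{eq:contraction} gives the estimate.
\hfill$\Box$

\section{Nonlinear stability on standard and warped cylinders}
\label{sec:nonlinear}

Both theorems are consequences of the following statement.

\begin{proposition}[Tracking the pulse]\label{prop:track}
For each $\xi\in(0,\sigma_*)$ there are $T,\eta,\delta_*>0$ with the
following property. Let $0<R\le1$, $\delta\le\delta_*$, and
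$d_0:=\|u_0-\Phi_{h_0}\|_{2,1}\le\eta$ for some $h_0\in\R$. Then
Eq.~\eqref{eq:FHN} on $\cS_\rho$ has a global strong solution with
$u(0)=u_0$, and there are real numbers $h_1,h_2,\dots$ such that
\begin{equation}\label{eq:track}
\|u(t)-\Phi_{ct+h_k}\|_{2,1}+|h_{k+1}-h_k|
\lesssim e^{-\xi t}d_0+\delta
\end{equation}
for all $k\ge0$ and $kT\le t\le(k+1)T$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:linear} with some $\sigma\in(\xi,\sigma_*)$, we
can fix $T$ so large that, with $q:=e^{-\xi T}$,
$$
\|e^{TL}w-\ell(w)\tau\|_{2,1}\le\tfrac q2\|w\|_{2,1}
\qquad(w\in H^{2,1})\,.
$$
We require $\eta+\delta_*\le\eta_T$. Suppose that $u$ has been
constructed up to time $kT$, together with $h_k$ such that
$$
d_k:=\|u(kT)-\Phi_{ckT+h_k}\|_{2,1}\le\eta\,.
$$
Write $u(kT)=(\Phi+v_0)_{ckT+h_k}$, so that $\|v_0\|_{2,1}=d_k$. Shifting
$x$ by $ckT+h_k$ replaces $\rho$ with a translate, which has the same
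$\delta$. Proposition~\ref{prop:finite} for this translate extends the
strong solution by
$$
u(kT+s):=(\Phi+v(s))_{c(kT+s)+h_k}\qquad(0\le s\le T)\,.
$$
Set $a:=\ell(v_0)$ and $h_{k+1}:=h_k+a$. By
Propositions~\ref{prop:linear} and~\ref{prop:finite},
\begin{equation}\label{eq:step}
|a|\lesssim d_k\,,\qquad\|v(s)\|_{2,1}\lesssim d_k+\delta\,.
\end{equation}
Moreover, by Proposition~\ref{prop:finite} and Eq.~\eqref{eq:Taylor},
\begin{align*}
d_{k+1}&=\|\Phi+v(T)-\Phi_a\|_{2,1}\\
&\le\|e^{TL}v_0-a\tau\|_{2,1}+\|v(T)-e^{TL}v_0\|_{2,1}
+\|\Phi+a\tau-\Phi_a\|_{2,1}\\
&\le\tfrac q2d_k+C_0(d_k^2+\delta)\,,
\end{align*}
where $C_0$ does not depend on $k,\eta,\delta_*$. Choose $\eta$ and
$\delta_*$ so that also $C_0\eta\le q/2$ and $C_0\delta_*\le(1-q)\eta$.
Then
$$
d_{k+1}\le qd_k+C_0\delta\le\eta\,.
$$
By induction, $u$ is global and $d_k\le q^kd_0+C_0\delta/(1-q)$. Since
$q^k\le q^{-1}e^{-\xi t}$ for $t\le(k+1)T$, Eq.~\eqref{eq:track} follows
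from Eq.~\eqref{eq:step}.
\end{proof}

By Subsection~\ref{sec:prelim}, the solution just constructed is the
unique mild solution.

\subsection{Proof of Theorem~\ref{thm:standard}}

Apply Proposition~\ref{prop:track} with $\delta=0$ and $h_0=0$. The
increments $h_{k+1}-h_k$ decay geometrically, so $h_k$ has a limit $h_*$,
and $|h_*-h_k|\lesssim e^{-\xi kT}d_0$. In particular,
$|h_*|\lesssim d_0$. For $kT\le t\le(k+1)T$,
Eqs.~\eqref{eq:Taylor} and~\eqref{eq:track} give
$$
\|u(t)-\Phi_{ct+h_*}\|_{2,1}
\lesssim\|u(t)-\Phi_{ct+h_k}\|_{2,1}+|h_*-h_k|
\lesssim e^{-\xi t}d_0\,,
$$
as claimed. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:warped}}

For every $h_0$ with $\|u_0-\Phi_{h_0}\|_{2,1}<\eta$,
Eq.~\eqref{eq:track} gives
$$
\dist(u(t),\cM)\lesssim e^{-\xi t}\|u_0-\Phi_{h_0}\|_{2,1}+\delta
\qquad(t\ge0)\,.
$$
By uniqueness, $u$ does not depend on $h_0$. Taking the infimum over
$h_0$ completes the proof. \hfill$\Box$

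\end{document}
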